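\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sym}[1]{\mathrm{Sym}(#1)}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\df}[2]{\mathrm{def}(#1,#2)}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Subgroups that are subnormal in both factors of a product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Maier--Wielandt Theorem states that a subgroup of a finite group $G=AB$ which is subnormal in $A$ and in $B$ is subnormal in $G$. We show that its defect in $G$ is not bounded in terms of its defects in $A$ and $B$, and that the theorem fails for infinite groups. In both cases the subgroup can have prime order and defect two in each factor. We also show that the block systems for the local actions of the amalgam of $A$ and $B$ do bound the defect.
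\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Maier \cite{maier} and Wielandt \cite{wielandt}, if a finite group $G$ is the product of two subgroups $A$ and $B$, then every subgroup that is subnormal in both $A$ and $B$ is subnormal in $G$. Two questions about this theorem have been studied since the 1980s (see \cite{LS}, \cite{stonehewer} and \cite[Chapter~7]{AFG}). Is the defect of the subgroup in $G$ bounded by a function of its defects in $A$ and $B$? Does the theorem hold for infinite groups? We shall answer both in the negative.

Some notation is needed for the statements. For $H\le G$ we write $H^G$ for the normal closure of $H$ in $G$. The \emph{defect} $\df HG$ is the least $k$ for which there is a series $H=H_k\trianglelefteq\dots\trianglelefteq H_0=G$, and is infinite if there is no such series. In particular, $\df HG\le 2$ whenever $H^G$ is abelian.

\begin{thm}\label{thm:finite}
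Let $p$ be a prime and $k$ a positive integer. There exist a finite $p$-group $G=AB$ and a subgroup $H\le A\cap B$ of order $p$ such that $H^A$ and $H^B$ are elementary abelian and $\df HG>k$.
\end{thm}

If $H$ is normal in one of the factors then there is an easy bound (Lemma~\ref{lem:basic}). Hence the conditions $\df HA\le m$ and $\df HB\le n$ bound $\df HG$ in finite groups if and only if $\min\{m,n\}\le1$.

For infinite groups, having defect two in both factors places no restriction on how $H$ lies in the intermediate subgroups of $G$.

\begin{thm}\label{thm:infinite}
Let $S$ be any group and let $H\le S$. Then $S$ embeds in a group $G=AB$ in such a way that $H\le A\cap B$, $\df HA\le2$ and $\df HB\le 2$. If $S=\sym3$ and $|H|=2$, then $G$ can be chosen to be finitely generated, and $H$ is neither subnormal nor ascendant in $G$.
\end{thm}

We also give an example in which $G$ is simple (Proposition~\ref{prop:tree}).

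Earlier work on the two questions is mostly in the positive direction. Stonehewer \cite{stonehewer} extended the Maier--Wielandt Theorem to certain classes of infinite groups. De Giovanni, Franciosi and Sysak \cite{GFS1,GFS2} continued this work. These results assume some form of solubility, together with further conditions such as nilpotency of the derived subgroup or finiteness of rank. The closest negative result known to us is in \cite{GFS2}, where the analogous statement for ascendant subgroups is shown to be false. Theorem~\ref{thm:infinite} strengthens this, since there the hypothesis is subnormality of defect two and even ascendance fails in $G$.

For an upper bound on the defect, we regard $A$ and $B$ as the stabilisers of adjacent vertices in a complete bipartite graph. The \emph{local action} of $A$ is then the permutation group that it induces on the cosets of $A\cap B$. A transitive group is \emph{semiprimitive} if each of its normal subgroups is transitive or semiregular \cite{BM,PSV}. In their generalisation of Tutte's theorem to the semiprimitive groups $3^n{:}2$, Giudici and Morgan \cite{GM} dealt with an imprimitive local action by carrying out the amalgam arguments inside the stabilisers of blocks. We borrow this use of blocks for Theorem~\ref{thm:blocks}. Since our graph has diameter two, their analysis of critical pairs is not needed, and it suffices to apply the most basic lemma of the method to one block at a time. The outcome is the following.

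\begin{thm}\label{thm:blocks}
Let $G=AB$ with $1<|A:A\cap B|<\infty$ and let $L$ be the local action of $A$. Suppose that $H\le A\cap B$ is subnormal in $A$ and that $\df HB\le n$, where $n\ge1$.
\begin{itemize}
\item[(a)] If every chain $\Delta_0\subsetneq\dots\subsetneq\Delta_s$ of blocks for $L$ has $s\le r$, then $\df HG\le rn+1$.
\item[(b)] If $L$ is semiprimitive, then $\df HG\le n+1$.
\end{itemize}
\end{thm}

This constrains finite examples: both local actions must have long chains of blocks, and neither may be semiprimitive. In ours, $H$ lies in an abelian normal subgroup of each factor, whose orbits form a block system for the local action. The failure of semiprimitivity has been exploited before, in \cite{PSV} and \cite{MSV}, to build amalgams with large edge stabilisers.

The constructions draw on several classical sources. For Theorem~\ref{thm:finite} we use a simple Lie algebra studied by Jacobson \cite{jacobson}. We pass from it to finite $p$-groups by adjoining commuting variables of square zero, a device familiar from the construction of insoluble groups of small exponent (see for example \cite{BMW}). For Theorem~\ref{thm:infinite} we use wreath products whose top groups are of the kind introduced by Houghton \cite{houghton}. The factorisation there resembles those of Sysak's triply factorised groups, for which see \cite[Chapter~6]{AFG}.

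\section{Preliminaries}

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. For $H\le G$, the \emph{normal closure series} is defined by $H_0=G$ and $H_{i+1}=H^{H_i}$. We have $\df HG\le k$ if and only if $H_k=H$. If $H\le X\le G$ and $N\trianglelefteq G$, then
\[
\df HX\le\df HG\le \df HX+\df XG\quad\text{and}\quad \df{HN}{XN}\le \df HX.
\]
These facts are used without comment. So is the fact that $G=AB$ whenever $A$ is a point stabiliser and $B$ is a transitive subgroup in some action of $G$.

The next two results are quoted from \cite{wielandt} and \cite[Theorem~2.6]{isaacs} respectively. They are needed only for Theorem~\ref{thm:blocks}.

\begin{lem}[Maier--Wielandt]\label{lem:MW}
Let $G=AB$ be a finite group. If $H\le A\cap B$ is subnormal in $A$ and in $B$, then $H$ is subnormal in $G$.
\end{lem}

\begin{lem}[Wielandt]\label{lem:minnormal}
A minimal normal subgroup of a finite group normalises every subnormal subgroup.
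\end{lem}

\begin{prop}\label{prop:semiprim}
Let $L$ be a semiprimitive group on a finite set $\Omega$. If a subnormal subgroup $H$ of $L$ fixes a point, then $H=1$.
\end{prop}
\begin{proof}
We use induction on $|\Omega|$, and may assume that $|\Omega|>1$. Let $H$ fix $\omega$ and let $N$ be a minimal normal subgroup of $L$. By Lemma~\ref{lem:minnormal}, $N$ permutes the fixed points of $H$. So we are done if $N$ is transitive.

Suppose that $N$ is intransitive and let $\mathcal B$ be the block system formed by its orbits. Let $X$ be an intransitive normal subgroup of $L$ containing $N$. Then $X$ is semiregular, so the stabiliser in $X$ of the block $\omega^N$ is $X_\omega N=N$. Taking $X$ to be the kernel of $L$ on $\mathcal B$ shows that $L/N$ is faithful on $\mathcal B$. Taking $X$ arbitrary shows that $L/N$ is semiprimitive on $\mathcal B$. By induction $H\le N$, and as $N$ is semiregular we have $H=1$.
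\end{proof}

We next describe the Lie algebra that we require. Let $p$ be a prime, set
\[
O=\F_p[u_1,u_2,u_3,u_4]/(u_1^p,u_2^p,u_3^p,u_4^p),
\]
and let $W$ be the Lie algebra of derivations of $O$. The partial derivatives $\partial_i=\partial/\partial u_i$ are well defined on $O$. A derivation is determined by the images of the $u_i$, so $W=\bigoplus_i O\partial_i$. The following is well known \cite{jacobson}; we include the short proof.

\begin{prop}\label{prop:witt}
The Lie algebra $W$ is simple.
\end{prop}
\begin{proof}
Let $I$ be a nonzero ideal. We have $[\partial_j,\sum_i f_i\partial_i]=\sum_i(\partial_jf_i)\partial_i$, and every nonconstant element of $O$ has a nonzero partial derivative. Hence $I$ contains an element $D=\sum_i a_i\partial_i$ with all $a_i\in\F_p$ and some $a_j\neq0$. Since $[D,u_j\partial_l]=a_j\partial_l$, the ideal $I$ contains each $\partial_l$.

It follows that $(\partial_if)\partial_l\in I$ for all $f\in O$ and all $i$ and $l$. So $\nu\partial_l\in I$ for every monomial $\nu$ other than $\pi=(u_1u_2u_3u_4)^{p-1}$. In particular $u_i\partial_i\in I$, and for $i\ne l$ we have $[u_i\partial_i,\pi\partial_l]=-\pi\partial_l$. Thus $I=W$.
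\end{proof}

\section{The amalgam and its blocks}

Let $G=AB$. Let $\Gamma$ be the bipartite graph whose parts are the sets of right cosets of $A$ and of $B$, with cosets in different parts adjacent when they intersect. Since $G=AB$, this graph is complete bipartite. Writing $x$ and $y$ for the vertices $A$ and $B$, we have $G_x=A$ and $G_y=B$. The neighbourhood $\Gamma(x)$ is a whole part of $\Gamma$, so $G$ acts on it. The local action $L$ is the transitive group induced on $\Gamma(x)$ by $G_x$.

The amalgam method rests on the fact that a subgroup normal in the stabilisers of two adjacent vertices is normal in the group they generate (compare \cite[Lemma~3.1]{GM}). In a complete bipartite graph, normality on one side already has a consequence.

\begin{lem}\label{lem:basic}
Let $X=YZ$ be a product of subgroups and let $U\le Y\cap Z$. If $U\trianglelefteq Y$ and $\df UZ\le n$, where $n\ge1$, then $\df UX\le n$.
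\end{lem}
\begin{proof}
We have $U^X=U^{YZ}=U^Z$ and $\df U{U^Z}\le n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Let $K_0$ be the kernel of $G$ on $\Gamma(x)$. Then $G/K_0$ is finite. Also $HK_0\le G_y$, so
\begin{equation}\label{eq:first}
\df H{HK_0}\le n.
\end{equation}
The image of $H$ in $L$ is subnormal and fixes $y$. If $L$ is semiprimitive, then Proposition~\ref{prop:semiprim} gives $H\le K_0$. As $K_0\trianglelefteq G$, part (b) follows from \eqref{eq:first}.

For (a), we define normal subgroups $K_i$ of $G$ such that $K_i$ is the kernel of $G$ on the set $\mathcal B_i$ of $K_i$-orbits in $\Gamma(x)$. The group $K_0$ has this property. If $K_i$ is intransitive, choose a minimal normal subgroup $N_i/K_i$ of $G/K_i$, and let $K_{i+1}$ be the kernel of $G$ on the set of $N_i$-orbits. Then $K_{i+1}$ and $N_i$ have the same orbits. Since $N_i$ acts nontrivially on $\mathcal B_i$, the system $\mathcal B_{i+1}$ is strictly coarser than $\mathcal B_i$. The process ends with $\mathcal B_s=\{\Gamma(x)\}$ for some $s\ge1$. The members of $\mathcal B_0,\dots,\mathcal B_s$ containing $y$ form a chain of blocks for $L$, so $s\le r$.

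Fix $i<s$. By Lemma~\ref{lem:MW}, $HK_i/K_i$ is subnormal in $G/K_i$, so $N_i$ normalises $HK_i$ by Lemma~\ref{lem:minnormal}. The group $K_{i+1}$ stabilises the block of $\mathcal B_{i+1}$ containing $y$, and $N_i$ is transitive on this block. Hence $K_{i+1}=N_i(K_{i+1}\cap G_y)$, and so
\[
HK_{i+1}=YZ,\qquad\text{where}\quad Y=HN_i\quad\text{and}\quad Z=H(K_{i+1}\cap G_y)K_i.
\]
Now $HK_i\trianglelefteq Y$ and $\df{HK_i}{Z}\le\df{HK_i}{G_yK_i}\le n$. Lemma~\ref{lem:basic} yields
\begin{equation}\label{eq:step}
\df{HK_i}{HK_{i+1}}\le n.
\end{equation}

Finally, $HK_{s-1}$ fixes a member of $\mathcal B_{s-1}$ and is normalised by the transitive group $N_{s-1}$. It therefore fixes every member, and so $HK_{s-1}=K_{s-1}\trianglelefteq G$. Together with \eqref{eq:first}, and \eqref{eq:step} for $0\le i\le s-2$, this gives $\df HG\le sn+1\le rn+1$.
\end{proof}

\section{The examples}

We begin with the finite groups. Fix a prime $p$ and a positive integer $\ell$. Set
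\[
R=\F_p[t_1,\dots,t_\ell]/(t_1^2,\dots,t_\ell^2),\qquad \m=(t_1,\dots,t_\ell),\qquad O_R=R\otimes_{\F_p}O,
\]
and let $J$ be the ideal of $O_R$ generated by $u_1,\dots,u_4$. The $p$th power map is additive, so $f^p=0$ for all $f\in\m O_R+J$. Thus any four elements of $\m O_R+J$ are the images of $u_1,\dots,u_4$ under a unique $R$-algebra endomorphism of $O_R$. We regard such endomorphisms as elements of the ring $\mathrm{End}_R(O_R)$ of $R$-linear maps, with $gg'=g\circ g'$.

Let $P$ be the set of $R$-algebra endomorphisms $g$ with $g(u_i)\in u_i+\m O_R$ for all $i$. For $g\in P$, the map $g-1$ sends $O_R$ into $\m O_R$. It is therefore nilpotent, and $g$ is invertible. Hence $P$ is the kernel of reduction modulo $\m$ on the group of $R$-algebra automorphisms of $O_R$. Its order is $|\m O_R|^4$, a power of $p$.

Let $h$ be the automorphism that fixes $u_1$, $u_2$ and $u_3$ and has
\[
h(u_4)=u_4+\mu,\qquad\text{where }\mu=(u_1u_2u_3)^{p-1}.
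\]
We put
\[
H=\grp h\qquad\text{and}\qquad G=PH.
\]
Then $|H|=p$, $H\cap P=1$ and $G$ is a finite $p$-group.

Let $\Omega$ be the set of $R$-algebra homomorphisms $\varphi:O_R\to R$, on which $G$ acts by $\varphi^g=\varphi\circ g$. The elements of $R$ with $p$th power zero are exactly those of $\m$. So we may identify $\Omega$ with $\m^4$ by $\varphi\mapsto(\varphi(u_1),\dots,\varphi(u_4))$.

Let $A$ be the stabiliser in $G$ of the zero vector. Let $B$ be the set of elements of $G$ of the form
\begin{equation}\label{eq:B}
u_i\mapsto u_i+a_i\quad(i=1,2,3),\qquad u_4\mapsto u_4+f,
\end{equation}
where $a_i\in\m$ and $f$ lies in the $R$-subalgebra generated by $u_1$, $u_2$ and $u_3$. This set is closed under composition, so it is a subgroup. Clearly $H\le A\cap B$.

\begin{prop}\label{prop:factor}
We have $G=AB$, and $H^A$ and $H^B$ are elementary abelian.
\end{prop}
\begin{proof}
The elements \eqref{eq:B} with $f\in\m$ lie in $P$ and induce all the translations of $\m^4$. Hence $B$ is transitive on $\Omega$ and $G=AB$.

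The translates of the subspace $0\times0\times0\times\m$ form a block system for $B$. The kernel of $B$ on this system consists of the elements \eqref{eq:B} with $a_1=a_2=a_3=0$. Two such elements are composed by adding the corresponding polynomials $f$, so the kernel is elementary abelian. It contains $h$, and therefore contains $H^B$.

The zero vector is the homomorphism with kernel $J$, so $A$ preserves $J$. Set $s=3(p-1)$ and let $Q$ be the kernel of the action of $A$ on $O_R/J^s$. Then $Q\trianglelefteq A$, and $h\in Q$ because $\mu\in J^s$. Let $g\in Q$. Since $g(u_i)\in u_i+J^s$ for each $i$, we have $g(\nu)-\nu\in J^{j+s-1}$ for every monomial $\nu$ of degree $j\ge1$ in the $u_i$. Thus for $g,g'\in Q$,
\[
(g-1)(g'-1)O_R\subseteq(g-1)J^s\subseteq J^{2s-1}.
\]
But $2s-1>4(p-1)$, so $J^{2s-1}=0$. It follows that $gg'-1=(g-1)+(g'-1)$. So $g\mapsto g-1$ embeds $Q$ in the additive group of $\mathrm{End}_R(O_R)$. Hence $Q$, and with it $H^A$, is elementary abelian.
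\end{proof}

It remains to bound the defect of $H$ in $G$ from below.

\begin{thm}\label{thm:defect}
There is a positive integer $c$, depending only on $p$, such that $\df HG>k$ whenever $\ell\ge c^k$.
\end{thm}
\begin{proof}
We extend each $D\in W$ to an $R$-linear derivation of $O_R$. For a nonempty subset $U$ of $\{1,\dots,\ell\}$, set $t_U=\prod_{i\in U}t_i$ and
\[
e(U,D)=1+t_UD.
\]
As $t_U^2=0$ and $D$ is a derivation, $e(U,D)$ is an algebra endomorphism, and so $e(U,D)\in P$. Since $h$ restricts to an automorphism of $O$, we also have $D^h=h^{-1}Dh\in W$.

\begin{claim}\label{cl:relations}
Let $D,E\in W$ and let $U$ and $V$ be disjoint and nonempty. Then
\begin{itemize}
\item[(i)] $e(U,D)e(U,E)=e(U,D+E)$;
\item[(ii)] $[e(U,D),h]=e(U,D^h-D)$;
\item[(iii)] $[e(U,D),e(V,E)]=e(U\cup V,[D,E])$.
\end{itemize}
\end{claim}

Parts (i) and (ii) follow at once from $t_U^2=0$. For (iii), we have
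\[
(1-t_VE)(1+t_UD)(1+t_VE)=1+t_UD+t_Ut_V(DE-ED),
\]
and multiplying on the left by $1-t_UD$ removes the term $t_UD$.

\begin{claim}\label{cl:span}
Let $D_0=\partial_1^h-\partial_1$. There is a positive integer $c$, depending only on $p$, such that $W$ is spanned over $\F_p$ by the left-normed Lie products $[D_0,E_1,\dots,E_j]$ with $0\le j<c$ and $E_1,\dots,E_j\in W$.
\end{claim}

We have $D_0(u_4)=\partial_1\mu\ne0$, so $D_0\neq0$. The products in question, taken over all $j\ge0$, span the ideal generated by $D_0$. This ideal is $W$ by Proposition~\ref{prop:witt}. The claim follows because $W$ is finite-dimensional and neither $W$ nor $D_0$ depends on $\ell$.

\medskip
For a positive integer $a$ we now define
\[
P(a)=\grp{e(U,D)\mid D\in W,\ |U|\ge a}.
\]

\begin{claim}\label{cl:closure}
If $\grp{H,P(a)}\le X\le G$, then $P(ca)\le H^X$.
\end{claim}

Let $|U|\ge ca$. By Claims~\ref{cl:relations}(i) and~\ref{cl:span}, it suffices to show that $e(U,D)\in H^X$ when $D=[D_0,E_1,\dots,E_j]$ with $j<c$. Partition $U$ into sets $U_0,\dots,U_j$, each of size at least $a$. By Claim~\ref{cl:relations}(ii) and (iii),
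\[
e(U,D)=[e(U_0,\partial_1),\,h,\,e(U_1,E_1),\dots,e(U_j,E_j)].
\]
All entries of this left-normed commutator lie in $X$, and one of them is $h$. So it lies in $H^X$, as claimed.

\medskip
Let $G=H_0\ge H_1\ge\cdots$ be the normal closure series of $H$. We have $P(1)\le H_0$, so Claim~\ref{cl:closure} and induction give $P(c^i)\le H_i$ for all $i$. If $\ell\ge c^k$, then $H_k$ contains the nontrivial element $e(\{1,\dots,\ell\},\partial_1)$ of $P$. Since $H\cap P=1$, we conclude that $H_k\ne H$.
\end{proof}

Proposition~\ref{prop:factor} and Theorem~\ref{thm:defect} together prove Theorem~\ref{thm:finite}.

\begin{rem}
Extension of scalars embeds the groups $G$, $A$ and $B$ for $\ell$ in the corresponding groups for $\ell+1$, and preserves $h$. Taking unions, we obtain a locally finite $p$-group $G=AB$ with a subgroup $H$ of order $p$ which has abelian normal closure in each factor and is not subnormal in $G$.
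\end{rem}

When the graph has infinite valency there is more room, and a wreath product is enough.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $\Delta$ be the set of right cosets of $H$ in $S$, and let $\delta_0$ be the coset $H$. Put $I=\Delta\times\mathbb N$ and define $\omega:I\to\Delta$ by $\omega(\delta,j)=\delta$. Let $\Omega$ be the set of functions $I\to\Delta$ that agree with $\omega$ at all but finitely many points.

The group $\sym I$ acts on the functions $I\to\Delta$ by permuting coordinates. It preserves the relation of agreeing at all but finitely many points, so
\[
K=\{\sigma\in\sym I\mid \omega^\sigma\in\Omega\}
\]
is the setwise stabiliser of $\Omega$. Let $M=\bigoplus_{i\in I}S_i$ be the restricted direct product of copies of $S$, and let $H_{(i)}\le S_i$ be the copy of $H$. The wreath product $G=M\rtimes K$ acts on $\Omega$, with $S_i$ acting on the $i$th coordinate. Set
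\[
A=G_\omega\qquad\text{and}\qquad B=\Big(\bigoplus_{i\in I}H_{(i)}\Big)\rtimes K.
\]

Let $f\in\Omega$. For each $\delta\in\Delta$, the fibres $\omega^{-1}(\delta)$ and $f^{-1}(\delta)$ are both countably infinite. Choosing a bijection between them for every $\delta$ gives $\sigma\in\sym I$ with $\omega^\sigma=f$, and then $\sigma\in K$. Hence $B$ is transitive on $\Omega$ and $G=AB$.

Choose $i_0\in I$ with $\omega(i_0)=\delta_0$, and identify $S$ with $S_{i_0}$ and $H$ with $H_{(i_0)}$. The subgroups
\[
A\cap M=\bigoplus_{i\in I}(S_i)_{\omega(i)}\qquad\text{and}\qquad B\cap M=\bigoplus_{i\in I}H_{(i)}
\]
are normal in $A$ and $B$ respectively, and $H$ is a direct factor of each. Thus $\df HA\le2$ and $\df HB\le2$.

Now let $S=\sym3$. We take $\Delta=\F_3$ and $\delta_0=0$, so that $H$ is generated by $w\mapsto-w$. Here the $2$-transitivity of $S$ allows a smaller top group. Take $I=\mathbb Z$, and let $\omega(i)=1$ for $i<0$ and $\omega(i)=0$ for $i\ge0$. Let $K$ be generated by the shift $i\mapsto i+1$ and the transposition $(0\ 1)$, so that $K$ contains all finitary permutations of $\mathbb Z$. Define $\Omega$, $G$, $A$ and $B$ as before. Then $G=\grp{S_0,K}$ is finitely generated.

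Any $f\in\Omega$ takes the value $-1$ only finitely often, so an element of $B\cap M$ maps $f$ to a function with values in $\{0,1\}$. A finitary permutation maps this to the characteristic function of a set $\{i\mid i<a\}$, and a power of the shift maps that to $\omega$. So again $B$ is transitive and $G=AB$, and the bounds on the defects hold for the same reason as before. Finally, $H$ is a proper self-normalising subgroup of $S$. It is therefore not ascendant in $S$, and so is neither ascendant nor subnormal in $G$.
\end{proof}

Our last example comes from the cubic tree $T$. We use the theorem of Tits \cite{tits} that the group of automorphisms of $T$ fixing each class of the bipartition is simple.

\begin{prop}\label{prop:tree}
There exist a simple group $G=AB$ and a subgroup $H\le A\cap B$ with $1\ne H\ne G$, $\df HA\le3$ and $\df HB\le2$.
\end{prop}
\begin{proof}
Let $G$ be the simple group just described. Let $A$ be the stabiliser of an end $\xi$ of $T$, and let $B=G_x$ for a vertex $x$. Since $B$ is transitive on the ends of $T$, we have $G=AB$.

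Choose a neighbour $y$ of $x$ that is not on the ray from $x$ to $\xi$, and let $T_y$ be the set of vertices nearer to $y$ than to $x$. Let $H$ be the subgroup fixing every vertex outside $T_y$. Then $1\neq H\le A\cap B$, and $H\trianglelefteq G_x\cap G_y$. Writing $G_x^{[1]}$ for the kernel of $G_x$ on the neighbours of $x$, we have $H\trianglelefteq G_x^{[1]}\trianglelefteq B$.

Let $\beta$ be an integer-valued function on the vertices that increases by one along each edge directed towards $\xi$. Each element of $A$ changes $\beta$ by an additive constant, so the elements preserving $\beta$ form a normal subgroup $A_0$ of $A$. Let $F$ be the kernel of $A_0$ on the set $\{v\mid\beta(v)=\beta(y)\}$. This set meets $T_y$ only in $y$, so $H\le F$. Moreover $F$ fixes $y$ and $\xi$, and hence fixes $x$. Therefore $H\trianglelefteq F\trianglelefteq A_0\trianglelefteq A$.
\end{proof}

\begin{rem}
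None of our infinite counterexamples is soluble. Since $W=[W,W]$, Claim~\ref{cl:relations} also shows that the derived length of our finite examples tends to infinity with $\ell$. We have not decided whether the Maier--Wielandt Theorem holds for all soluble groups, or whether $\df HG$ is bounded in terms of $\df HA$, $\df HB$ and the derived length of $G$.
\end{rem}

\end{document}
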